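\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}
\newtheorem*{Examples}{Examples}

\begin{document}

\title[Sharp Growth Estimates for Extensions]{Sharp Growth Estimates for Extensions of Tame Algebras}
\author{Claude}
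\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G60; Secondary 16T05}

\begin{abstract}
Farnsteiner showed that polynomial growth descends along split extensions of finite-dimensional algebras and ascends along separable ones, the rate of growth increasing by at most one. We prove that this loss disappears when the one-parameter families of all dimensions up to a given bound are counted together, and we find the best constants. The loss also disappears in each single dimension for a class of extensions that includes crossed products with semisimple or cosemisimple Hopf algebras. For general extensions we show that it cannot be removed from uniform estimates in a single dimension. Whether it occurs for the rates of two fixed algebras remains open.
\end{abstract}

\maketitle

\section*{Introduction}
We work over an algebraically closed field $k$. Algebras, and bimodules between them, are finite-dimensional, and $\modd_A$ is the category of finite-dimensional left $A$-modules. The indecomposable modules of a tame algebra occur in one-parameter families. This paper is concerned with the behavior of the number of these families under a change of rings.

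\begin{Definition}
An algebra $A$ is \emph{tame} if, for each $d\ge 1$, there are finitely many $(A,k[T])$-bimodules, free of rank $d$ over $k[T]$, whose fibers over the points of the affine line represent all but finitely many isoclasses of indecomposable $A$-modules of dimension $d$. We write $\mu_A(d)$ for the least possible number of such bimodules. The \emph{rate of growth} $\gamma_A$ is the least $n\in\NN_0$ with $\mu_A(d)=O(d^{n-1})$. If no such $n$ exists, we put $\gamma_A=\infty$; otherwise $A$ has \emph{polynomial growth}.
\end{Definition}

An extension $A\!:\!B$ is \emph{split} if the $(B,B)$-bimodule $B$ is a direct summand of $A$, and \emph{separable} if the multiplication map $A\otimes_BA\lra A$ splits over $(A,A)$. The main theorem of \cite{Fa} states that
\[ \gamma_B\le\gamma_A+1\ \text{ if $A\!:\!B$ is split}, \qquad \gamma_A\le\gamma_B+1\ \text{ if $A\!:\!B$ is separable}. \]
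The summand $1$ is removed there for skew group algebras and some related extensions, but not for smash products in general.

Later work has weakened the hypotheses. Peacock \cite[Thms.\ 6, 7]{Pe} proved that tameness, domesticity and polynomial growth are inherited under separable division, and Jonsson \cite[\S5]{Jo} extended this to the two-sided order on algebras. Gregory and Prest \cite{GP} transferred tameness and domesticity along interpretation functors, continuing work of de la Pe\~na \cite{dP}. To our knowledge, none of these papers avoids the loss of a power of $d$ outside the domestic case.

We shall avoid it by counting all families up to a given dimension, as is done for instance in \cite{BS}.

\begin{Definition}
For a tame algebra $A$ and a real number $D>0$ we put
\[ \sigma_A(D):=\sum_{d\le D}\mu_A(d), \qquad \nu_A:=\sup_d\mu_A(d). \]
The \emph{mean rate of growth} $\bar\gamma_A$ is the least $n\in\NN_0$ with $\sigma_A(D)=O(D^n)$, or $\infty$ if there is none.
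\end{Definition}

\begin{Remarks}
(a) We have $\bar\gamma_A\le\gamma_A\le\bar\gamma_A+1$. This is immediate if $\gamma_A\ge1$. If $\gamma_A=0$, then $\mu_A=0$ by Proposition \ref{CH2} below.

(b) The algebra $A$ is domestic if and only if $\nu_A<\infty$, see \cite[(5.7)]{CB1}.
\end{Remarks}

Our estimates for a single dimension require a further condition. We write $A^{\otimes j}$ for the $j$-fold tensor power of $A$ over $B$.

\begin{Definition}
Suppose that $A$ is a free right $B$-module of rank $r$. A split extension $A\!:\!B$ is \emph{recurrent} if there is $c>0$ such that, for infinitely many $j$, the $(B,B)$-bimodule $A^{\otimes j}$ has a direct summand $B^{\oplus u}$ with $u\ge cr^j$. A separable extension is \emph{recurrent} if the same condition holds for summands $A^{\oplus u}$ of the $(A,A)$-bimodule $A^{\otimes (j+1)}$.
\end{Definition}

\begin{thm*}
Let $A\!:\!B$ be an extension such that the right $B$-module $A$ is generated by $r$ elements.
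\begin{enumerate}
\item If $A\!:\!B$ is split and $A$ is tame, then $B$ is tame, and
\[ \sigma_B(D)\le r\,\sigma_A(rD), \qquad \nu_B\le r\,\nu_A, \qquad \bar\gamma_B\le\bar\gamma_A. \]
\item If $A\!:\!B$ is separable and $B$ is tame, then $A$ is tame, and
\[ \sigma_A(D)\le r\,\sigma_B(D), \qquad \nu_A\le r\,\nu_B, \qquad \bar\gamma_A\le\bar\gamma_B. \]
\item If the extension in {\rm(1)} is recurrent, then there is $L\in\NN$ with $\mu_B(d)\le r\mu_A(Ld)$ for all $d$, so that $\gamma_B\le\gamma_A$. If the extension in {\rm(2)} is recurrent, the same holds with $A$ and $B$ interchanged.
\item For every $r$, the inequalities in {\rm(1)} and {\rm(2)} are attained. Moreover, for all integers $\gamma\ge2$ and $h\ge1$ there is a split extension with $r=2$ such that
\[ \mu_A(d)\le d^{\gamma-1}\ \text{ for all } d, \qquad \mu_B(3h)=h^\gamma. \]
There are analogous separable extensions.
\end{enumerate}
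\end{thm*}

By Remark (a), parts (1) and (2) imply the main theorem of \cite{Fa}. The proof given there bounds the single value $\mu_B(d)$ by a multiple of $\sigma_A(d\dim_kA)$. Part (1) says that a quantity of this size bounds the sum of the first $d$ values. It follows that the expected estimate $\mu_B(d)\le Kd^{\gamma_A-1}$ holds outside a set of dimensions of density $O(1/K)$. Parts (1) and (2) also apply to algebras of non-polynomial growth, and their proofs only need a splitting for each individual module. Part (3) removes the summand $1$ from the result on smash products in \cite[(4.1.2)]{Fa}.

The statement one would most like to have is $\gamma_B\le\gamma_A$ for \emph{every} split extension. We neither prove nor disprove it. Part (4) refutes its uniform version, in which the constants depend only on $r$ and on a bound for $\mu_A$. In Section \ref{S:limits} we show that the inequality fails for infinite products of algebras, and that its validity for finite-dimensional algebras would make $\gamma$ a Morita invariant. We know of no proof of that invariance.

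Our tool is Crawley-Boevey's theory of generic modules and characters, which is recalled in Section 1. Generic modules were compared by means of their endolengths in \cite{Kr} and \cite{Pe}, and the correspondence of Proposition \ref{CH5} is essentially the one used in \cite{Pe}. We bound its fibers by a constant. For this we apply, to all dimensions at once, an idea that is used for one dimension in step (e) of the proof of \cite[(2.3)]{Fa}. Sections 2 and 3 treat split and separable extensions. In Section 4 we study recurrent extensions by means of a Markov chain on the set of irreducible characters. The last section contains the applications and the counterexamples.

\section{Characters and the Function $\mu_A$}
The \emph{endolength} of a possibly infinite-dimensional $A$-module $G$ is its length over $\End_A(G)$. An indecomposable module of finite endolength and infinite dimension is called \emph{generic}.

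A \emph{character} of $A$ assigns to each finite-dimensional right $A$-module $Z$ a number $\chi(Z)\in\NN_0$, in such a way that $\chi(Z\oplus Z')=\chi(Z)+\chi(Z')$ and
\[ \chi(Z'')\le\chi(Z)\le\chi(Z')+\chi(Z'') \]
for every exact sequence $Z'\lra Z\lra Z''\lra0$. Its \emph{degree} is $\deg\chi:=\chi(A)$. As every $Z$ is a factor of a free module, non-zero characters have positive degree. A non-zero character is \emph{irreducible} if it is not a sum of two non-zero characters. A left module $G$ of finite endolength defines the character
\[ \chi_G(Z):=\text{length of $Z\otimes_AG$ over $\End_A(G)$}, \]
whose degree is the endolength of $G$.

We use two theorems of Crawley-Boevey.

\begin{Proposition}[{\cite[\S5]{CB2}}]\label{CH1}
Every character is a finite sum of irreducible characters in a unique way. The map $G\mapsto\chi_G$ is a bijection from the isoclasses of indecomposable modules of finite endolength to the irreducible characters. \hfill$\square$
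\end{Proposition}

We write $[\chi:\psi]$ for the multiplicity of an irreducible character $\psi$ in $\chi$, and $\chi'\le\chi$ if $\chi-\chi'$ is a character. Let $\Gen(A)$ be the set of characters of generic $A$-modules.

\begin{Proposition}[{\cite[(4.4), (5.6), (5.7)]{CB1}}]\label{CH2}
The algebra $A$ is tame if and only if $\Gen(A)$ has only finitely many elements of each degree. In that case
\[ \mu_A(d)=|\{\chi\in\Gen(A)\ ;\ \deg\chi \text{ divides } d\}|. \]
\end{Proposition}

Summing over $d$, or taking $d$ highly divisible, we obtain
\begin{equation}\label{E:sigma}
\sigma_A(D)=\sum_{\chi\in\Gen(A)}\Big\lfloor\frac{D}{\deg\chi}\Big\rfloor, \qquad \nu_A=|\Gen(A)|,
\end{equation}
where $\lfloor x\rfloor$ is the largest integer not exceeding $x$.

For the rest of this section, $A$ and $B$ are arbitrary algebras. Given an $(A,B)$-bimodule $M$ and a character $\chi$ of $B$, we put
\[ (M\chi)(Z):=\chi(Z\otimes_AM). \]
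Since $-\otimes_AM$ is right exact, $M\chi$ is a character of $A$. It is additive in $M$ and in $\chi$, and $N(M\chi)=(N\otimes_AM)\chi$.

\begin{Lemma}\label{CH3}
Let $M$ be an $(A,B)$-bimodule and $\chi$ a character of $B$.
\begin{enumerate}
\item If $M_B$ is generated by $m$ elements, then $\deg M\chi\le m\deg\chi$. Equality holds if $M_B$ is free of rank $m$.
\item If $\chi$ is irreducible and not in $\Gen(B)$, then no constituent of $M\chi$ lies in $\Gen(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\deg M\chi=\chi(M_B)$, and $M_B$ is a factor of $B^m$.

(2) Here $\chi=\chi_V$ for an indecomposable $V\in\modd_B$. The algebra $\End_B(V)$ is local with residue field $k$, so $\chi_V(Z)=\dim_kZ\otimes_BV$. If $M\otimes_BV=\bigoplus_iW_i$ with $W_i$ indecomposable, it follows that $M\chi=\sum_i\chi_{W_i}$. Each $W_i$ is finite-dimensional.
\end{proof}

\begin{Lemma}\label{CH4}
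Let $0\to X'\to X\to X''\to0$ be a sequence of $(B,B)$-bimodules such that
\[ 0\lra X'\otimes_BV\lra X\otimes_BV\lra X''\otimes_BV\lra0 \]
is split exact for every $V\in\modd_B$. Then $X\chi=X'\chi+X''\chi$ for every character $\chi$ of $B$.
\end{Lemma}

\begin{proof}
By Proposition \ref{CH1} we may assume that $\chi=\chi_G$. Let $Z$ be a finite-dimensional right $B$-module. The sequence
\[ 0\to Z\otimes_BX'\otimes_BV\to Z\otimes_BX\otimes_BV\to Z\otimes_BX''\otimes_BV\to0 \]
is exact for all $V\in\modd_B$. Since $G$ is the directed union of its finite-dimensional submodules, it is also exact for $V=G$. Its maps are then $\End_B(G)$-linear, and we compare lengths.
\end{proof}

\begin{Proposition}\label{CH5}
Let ${}_AM_B$ and ${}_BN_A$ be bimodules such that $M_B$ is generated by $m$ elements and $N_A$ by $n$ elements. Suppose that $\chi\le N(M\chi)$ for every $\chi\in\Gen(B)$. Then the following statements hold:
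\begin{enumerate}
\item There is a map $\theta:\Gen(B)\lra\Gen(A)$ with $\theta(\chi)\le M\chi$ and $\chi\le N\theta(\chi)$ for all $\chi$.
\item Every fiber of $\theta$ has at most $mn$ elements.
\item If $A$ is tame, then $B$ is tame, $\sigma_B(D)\le mn\,\sigma_A(mD)$, and $\nu_B\le mn\,\nu_A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Write $M\chi=\sum_i\psi_i$ with $\psi_i$ irreducible. Then $\chi\le\sum_iN\psi_i$, so Proposition \ref{CH1} yields $\chi\le N\psi_i$ for some $i$. By Lemma \ref{CH3}(2), $\psi_i\in\Gen(A)$. We put $\theta(\chi):=\psi_i$.

(2) Lemma \ref{CH3}(1) gives
\begin{equation}\label{E:deg}
\deg\theta(\chi)\le m\deg\chi.
\end{equation}
Let $\chi_1,\ldots,\chi_s$ be distinct elements of $\theta^{-1}(\psi)$. They are distinct irreducible constituents of $N\psi$, whence $\chi_1+\cdots+\chi_s\le N\psi$. Therefore
\[ \frac{s}{m}\deg\psi\le\sum_{i=1}^s\deg\chi_i\le\deg N\psi\le n\deg\psi, \]
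and $s\le mn$.

(3) By (2), \eqref{E:deg} and Proposition \ref{CH2}, the set $\Gen(B)$ has finitely many elements of each degree. Thus $B$ is tame. From \eqref{E:sigma}, \eqref{E:deg} and (2) we obtain
\[ \sigma_B(D)\le\sum_{\chi\in\Gen(B)}\Big\lfloor\frac{mD}{\deg\theta(\chi)}\Big\rfloor\le mn\sum_{\psi\in\Gen(A)}\Big\lfloor\frac{mD}{\deg\psi}\Big\rfloor=mn\,\sigma_A(mD). \]
The bound for $\nu_B$ follows from (2) and \eqref{E:sigma}.
\end{proof}

\section{Split Extensions}
If $A\!:\!B$ is split, then every $V\in\modd_B$ is a direct summand of $(A\otimes_BV)|_B$. This consequence is all that we need.

\begin{Theorem}\label{SP1}
Let $A\!:\!B$ be an extension such that $A_B$ is generated by $r$ elements. Suppose that every indecomposable $V\in\modd_B$ is a direct summand of $W|_B$ for some $W\in\modd_A$. If $A$ is tame, then $B$ is tame, and
\[ \sigma_B(D)\le r\,\sigma_A(rD), \qquad \nu_B\le r\,\nu_A. \]
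In particular, $\bar\gamma_B\le\bar\gamma_A$.
\end{Theorem}

\begin{proof}
By adjunction, a split injection $V\lra W|_B$ factors through the unit $V\lra(A\otimes_BV)|_B$. The unit is therefore split injective for indecomposable $V$, and hence for all $V\in\modd_B$. Lemma \ref{CH4}, applied to $0\to B\to A\to A/B\to0$, shows that $\chi\le({}_BA_B)\chi$ for every character $\chi$ of $B$. We may now use Proposition \ref{CH5} with $M={}_AA_B$, $N={}_BA_A$, $m=r$ and $n=1$.
\end{proof}

\begin{Corollary}\label{SP2}
In the situation of Theorem \ref{SP1}, suppose that $1\le\gamma_A<\infty$. There is a constant $C$ such that, for all $K,D>0$,
\[ |\{d\le D\ ;\ \mu_B(d)>Kd^{\gamma_A-1}\}|\le CD/K. \]
\end{Corollary}

\begin{proof}
Put $\gamma:=\gamma_A$. The theorem provides $C'$ with $\sigma_B(D)\le C'D^\gamma$ for all $D>0$. Each exceptional $d\in(D/2,D]$ contributes more than $K(D/2)^{\gamma-1}$ to $\sigma_B(D)$. Hence there are at most $2^{\gamma-1}C'D/K$ of them. Summing over $D,D/2,D/4,\ldots$ gives the claim with $C=2^\gamma C'$.
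\end{proof}

\begin{Example}
Let $\Lambda$ be tame, and let $B=\Lambda^r$ be the diagonal subalgebra of $A=\Mat_r(\Lambda)$. The extension is split and $A_B$ is free of rank $r$. We have $\mu_B=r\mu_\Lambda$ and $\mu_A(rd)=\mu_\Lambda(d)$, while $\mu_A$ vanishes outside $r\NN$. Thus $\sigma_B(D)=r\sigma_A(rD)$ for all $D$, and $\nu_B=r\nu_A$. If $\Lambda$ is the Kronecker algebra, then $\sigma_B(2)=r$ and $\sigma_A(D)=0$ for $D<2r$. So neither occurrence of $r$ in the estimate for $\sigma_B$ can be lowered.
\end{Example}

If explicit constants are not required, restriction may be replaced by any right exact functor. The following lemma supplies a substitute for the left adjoint. It is a bimodule version of the preenvelopes used for interpretation functors, cf.\ \cite{GP}.

\begin{Lemma}\label{SP3}
Let $A$ and $B$ be algebras and $N$ a $(B,A)$-bimodule. There are an $(A,B)$-bimodule $M$ and a bimodule homomorphism $\eta:B\lra N\otimes_AM$ with the following property. For $V\in\modd_B$ and $W\in\modd_A$, every $B$-linear map $f:V\lra N\otimes_AW$ factors through the induced map $\eta_V:V\lra N\otimes_AM\otimes_BV$.
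\end{Lemma}

\begin{proof}
Choose $k$-bases $(n_i)$ of $N$, $(a_l)$ of $A$ and $(b_j)$ of $B$. Let $Y$ be an $(A,B)$-bimodule. An element $z=\sum_in_i\otimes y_i\in N\otimes_AY$ commutes with $B$ if and only if there are $y_{jil}\in Y$ such that, for all $j$,
\[ \sum_i(b_jn_i\otimes y_i-n_i\otimes y_ib_j)=\sum_{i,l}(n_ia_l\otimes y_{jil}-n_i\otimes a_ly_{jil}) \]
in $N\otimes_kY$. Comparing the coefficients of the $n_i$ turns this into a finite homogeneous linear system in the $y_i$ and $y_{jil}$. Its coefficients lie in $A\otimes_kB^{\rm op}$ and do not depend on $Y$.

Let $M$ be the bimodule with generators $x_i$ and $x_{jil}$, subject to this system. Then $z_0:=\sum_in_i\otimes x_i$ commutes with $B$, so $\eta(b):=bz_0$ defines a bimodule homomorphism. By construction, every $z\in N\otimes_AY$ that commutes with $B$ equals $(\id_N\otimes h)(z_0)$ for some bimodule homomorphism $h:M\lra Y$.

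Now take $Y=\Hom_k(V,W)$. Under the isomorphism $\Hom_k(V,N\otimes_AW)\cong N\otimes_AY$, the map $f$ corresponds to an element $z$ that commutes with $B$. Choose $h$ as above, and define $g:M\otimes_BV\lra W$ by $g(x\otimes v):=h(x)(v)$. Then $f=(\id_N\otimes g)\circ\eta_V$.
\end{proof}

\begin{Theorem}\label{SP4}
Let $A$ be tame and $N$ a $(B,A)$-bimodule. Suppose that every indecomposable $V\in\modd_B$ is a direct summand of $N\otimes_AW$ for some $W\in\modd_A$. Then $B$ is tame, and there is $C\ge1$ such that $\sigma_B(D)\le C\sigma_A(CD)$ for all $D$, and $\nu_B\le C\nu_A$. In particular, $\bar\gamma_B\le\bar\gamma_A$.
\end{Theorem}

\begin{proof}
Let $M$ and $\eta$ be as in Lemma \ref{SP3}. The assumption implies that $\eta_V$ is split injective for every $V\in\modd_B$. Applying Lemma \ref{CH4} to
\[ 0\lra B\lra N\otimes_AM\lra\coker\eta\lra0, \]
we find that $\chi\le N(M\chi)$ for all $\chi$. Proposition \ref{CH5} gives the result.
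\end{proof}

\section{Separable Extensions}
If $A\!:\!B$ is separable, then every $W\in\modd_A$ is a direct summand of $A\otimes_BW$. Theorem \ref{SP4} thus applies with the roles of $A$ and $B$ reversed. The best constants are obtained from the counit of the adjunction.

\begin{Theorem}\label{SE1}
Let $A\!:\!B$ be an extension such that $A_B$ is generated by $r$ elements. Suppose that every indecomposable $W\in\modd_A$ is a direct summand of $A\otimes_BV$ for some $V\in\modd_B$. If $B$ is tame, then $A$ is tame, and
\[ \sigma_A(D)\le r\,\sigma_B(D), \qquad \nu_A\le r\,\nu_B. \]
In particular, $\bar\gamma_A\le\bar\gamma_B$.
\end{Theorem}

\begin{proof}
A split surjection $A\otimes_BV\lra W$ factors through the counit $A\otimes_BW\lra W$. Hence the counit is split surjective for all $W\in\modd_A$. The sequence
\[ 0\lra J\lra A\otimes_BA\lra A\lra0 \]
defined by the multiplication splits as a sequence of right $A$-modules. It therefore stays exact under $-\otimes_AW$, and the resulting sequence of left $A$-modules splits. Lemma \ref{CH4} yields $\psi\le(A\otimes_BA)\psi$ for every character $\psi$ of $A$. We apply Proposition \ref{CH5}, with the two algebras interchanged, to $M={}_BA_A$ and $N={}_AA_B$. Here $m=1$ and $n=r$.
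\end{proof}

The proof of Corollary \ref{SP2} applies to this situation as well.

\begin{Example}
Let $B$ be tame and embed it diagonally into $A=B^r$. This extension is separable, $A_B$ is free of rank $r$, and $\mu_A=r\mu_B$. Both estimates of Theorem \ref{SE1} are equalities.
\end{Example}

\section{Recurrent Extensions}
The map $\theta$ of Proposition \ref{CH5} may send characters of one degree to characters of many different degrees. This is the only obstacle to an estimate for the single value $\mu_B(d)$. We now show that recurrence leaves only finitely many possibilities for the ratio $\deg\theta(\chi)/\deg\chi$.

\begin{Lemma}\label{RE1}
Let $X$ be a $(B,B)$-bimodule such that $X_B$ is free of rank $r$ and $B$ is a direct summand of $X$. Suppose there is $c>0$ such that, for infinitely many $j$, the $j$-th tensor power $X^j$ has a bimodule summand $B^{\oplus u}$ with $u\ge cr^j$.

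Then there is a finite set $R$ of positive rational numbers, depending only on $r$ and $c$, with the following property. If $\chi$ is an irreducible character of $B$ and $0\ne\xi\le X\chi$, then $\deg\xi/\deg\chi\in R$.
\end{Lemma}

\begin{proof}
For irreducible characters $\alpha,\beta$ we put $t(\alpha,\beta):=[X\alpha:\beta]$. Lemma \ref{CH3}(1) gives
\begin{equation}\label{E:eigen}
\sum_\beta t(\alpha,\beta)\deg\beta=r\deg\alpha.
\end{equation}
Let $S$ be the countable set of irreducible constituents of the characters $X^j\chi$, $j\ge0$. By \eqref{E:eigen}, the numbers
\[ p(\alpha,\beta):=\frac{t(\alpha,\beta)\deg\beta}{r\deg\alpha} \]
are the transition probabilities of a Markov chain on $S$. Its $j$-step probabilities are
\[ p^{(j)}(\alpha,\beta)=\frac{[X^j\alpha:\beta]\deg\beta}{r^j\deg\alpha}. \]
Our assumptions imply that, for every $\alpha\in S$, we have $p(\alpha,\alpha)>0$, and $p^{(j)}(\alpha,\alpha)\ge c$ for infinitely many $j$.

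\medskip
(a) \emph{The chain is irreducible, and $s:=|S|\le1/c$.}

\smallskip\noindent
We use standard facts from \cite[Ch.\ XV]{Fe}. Since $\sum_jp^{(j)}(\chi,\chi)=\infty$, the state $\chi$ is recurrent. Every state can be reached from $\chi$, so the chain is irreducible. It is aperiodic because $p(\chi,\chi)>0$. Consequently, the limits $\pi(\beta):=\lim_jp^{(j)}(\alpha,\beta)$ exist and do not depend on $\alpha$. Taking $\alpha=\beta$ gives $\pi(\beta)\ge c$. Taking $\alpha=\chi$ gives $\sum_{\beta\in S'}\pi(\beta)\le1$ for every finite subset $S'\subseteq S$. Hence $|S|\le1/c$. \hfill$\diamond$

\medskip
(b) \emph{We have $t(\alpha,\beta)\le r^s$ for all $\alpha,\beta\in S$.}

\smallskip\noindent
If $t(\alpha',\beta')>0$, then $\deg\beta'\le r\deg\alpha'$ by \eqref{E:eigen}. In view of (a), one can pass from $\beta$ to $\alpha$ in at most $s-1$ such steps. Thus $\deg\alpha\le r^{s-1}\deg\beta$, and \eqref{E:eigen} gives $t(\alpha,\beta)\le r\deg\alpha/\deg\beta\le r^s$. \hfill$\diamond$

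\medskip\noindent
Number the elements of $S$, beginning with $\chi$. By (a) and (b), the matrix $(t(\alpha,\beta))$ belongs to a finite set of irreducible non-negative matrices that depends only on $r$ and $c$. By \eqref{E:eigen}, the degrees form a positive eigenvector of this matrix. The Perron--Frobenius theorem shows that such an eigenvector is unique up to a scalar. Hence the matrix determines all ratios $\deg\beta/\deg\chi$.

Finally, $\xi=\sum_{\beta\in S}a_\beta\beta$ with integers $0\le a_\beta\le t(\chi,\beta)$. This leaves finitely many possibilities for $\deg\xi/\deg\chi$.
\end{proof}

\begin{Theorem}\label{RE2}
Let $A\!:\!B$ be an extension such that $A_B$ is free of rank $r$.
\begin{enumerate}
\item If $A\!:\!B$ is a recurrent split extension and $A$ is tame, then there is $L\in\NN$ with $\mu_B(d)\le r\mu_A(Ld)$ for all $d$. In particular, $\gamma_B\le\gamma_A$.
\item If $A\!:\!B$ is a recurrent separable extension and $B$ is tame, then there is $L\in\NN$ with $\mu_A(d)\le r\mu_B(Ld)$ for all $d$. In particular, $\gamma_A\le\gamma_B$.
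\end{enumerate}
In both cases, $L$ depends only on $r$ and the constant $c$ in the definition of recurrence.
\end{Theorem}

\begin{proof}
(1) Let $M={}_AA_B$ and $N={}_BA_A$. These are free right modules of ranks $m=r$ and $n=1$. The bimodule $X=N\otimes_AM$ satisfies the assumptions of Lemma \ref{RE1}; let $R$ be the resulting set. Let $\theta$ be the map of Proposition \ref{CH5}.

For $\chi\in\Gen(B)$ we have $0\ne N\theta(\chi)\le X\chi$ and $\deg N\theta(\chi)=n\deg\theta(\chi)$. Therefore
\[ \deg\theta(\chi)=\frac{\rho}{n}\deg\chi\quad\text{for some }\rho\in R. \]
Choose $L\in\NN$ such that $Ln/\rho$ is an integer for all $\rho\in R$. If $\deg\chi$ divides $d$, then
\[ \frac{Ld}{\deg\theta(\chi)}=\frac{Ln}{\rho}\cdot\frac{d}{\deg\chi} \]
is an integer. By Proposition \ref{CH2}, $\theta$ thus maps the characters counted by $\mu_B(d)$ to characters counted by $\mu_A(Ld)$. Its fibers have at most $mn=r$ elements.

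(2) We interchange the two algebras and take $M={}_BA_A$ and $N={}_AA_B$, so that $m=1$ and $n=r$. The $(A,A)$-bimodule $X=A\otimes_BA$ is free of rank $r$ on the right and has $A$ as a direct summand. Its $j$-th tensor power over $A$ is $A^{\otimes(j+1)}$. Hence Lemma \ref{RE1} applies, and the argument of (1) goes through.
\end{proof}

\begin{Examples}
Assume that $A_B$ is free of rank $r$.

(1) Suppose that $A\otimes_BA\cong A^{\oplus r}$ as $(A,B)$-bimodules. By induction, $A^{\otimes j}\cong A^{\oplus r^{j-1}}$ as $(A,B)$-bimodules, and hence $A^{\otimes(j+1)}\cong(A\otimes_BA)^{\oplus r^{j-1}}$ as $(A,A)$-bimodules. Consequently, if $A\!:\!B$ is split or separable, then it is recurrent in the corresponding sense, with $c=1/r$.

(2) Let $B$ be connected and $A\!:\!B$ split. Suppose that only finitely many indecomposable $(B,B)$-bimodules $Y$ occur in the powers $A^{\otimes j}$. Suppose also that, for each of them, $B$ is a summand of some $A^{\otimes j}\otimes_BY$. These conditions hold, for instance, if the $Y$ are the simple objects of a fusion category of bimodules. The numbers
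\[ p(Y,Y'):=\frac{[A\otimes_BY:Y']\dim_kY'}{r\dim_kY} \]
then define a finite, irreducible, aperiodic Markov chain. Hence $p^{(j)}(B,B)=[A^{\otimes j}:B]/r^j$ has a positive limit, and $A\!:\!B$ is recurrent.
\end{Examples}

\section{Applications}
\subsection{Crossed products}
Let $H$ be a finite-dimensional Hopf algebra; our reference is \cite{Mo}. Let $A$ be a right $H$-comodule algebra with coaction $a\mapsto\sum a_{(0)}\otimes a_{(1)}$ and coinvariants $B$. The extension $A\!:\!B$ is \emph{$H$-Galois} if
\[ \beta:A\otimes_BA\lra A\otimes_kH\ \ ;\ \ a\otimes a'\mapsto\sum aa'_{(0)}\otimes a'_{(1)} \]
is bijective. Smash products $B\sharp H$ and, more generally, crossed products with an invertible cocycle are $H$-Galois and free as right $B$-modules, see \cite[(8.2.4), (7.2.11)]{Mo}.

\begin{Theorem}\label{AP1}
Let $A\!:\!B$ be an $H$-Galois extension such that $A_B$ is free, and put $r:=\dim_kH$. There is $L\in\NN$, depending only on $r$, such that the following statements hold:
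\begin{enumerate}
\item If $H$ is cosemisimple and $A$ is tame, then $\mu_B(d)\le r\mu_A(Ld)$ for all $d$, and $\gamma_B\le\gamma_A$.
\item If $H$ is semisimple and $B$ is tame, then $\mu_A(d)\le r\mu_B(Ld)$ for all $d$, and $\gamma_A\le\gamma_B$.
\end{enumerate}
In particular, $\gamma_{B\sharp H}=\gamma_B$ for every tame $H$-module algebra $B$, provided $H$ is semisimple and cosemisimple.
\end{Theorem}

\begin{proof}
The map $\beta$ is an isomorphism $A\otimes_BA\cong A^{\oplus r}$ of $(A,B)$-bimodules. Comparing dimensions, we see that $A_B$ has rank $r$. By Theorem \ref{RE2} and Example (1) following it, it suffices to show that $A\!:\!B$ is split in case (1) and separable in case (2). We recall the standard arguments.

(1) There is $\lambda\in H^\ast$ with $\lambda(1)=1$ and $\sum h_{(1)}\lambda(h_{(2)})=\lambda(h)1$ for all $h\in H$. Then $a\mapsto\sum a_{(0)}\lambda(a_{(1)})$ is a $(B,B)$-linear projection of $A$ onto $B$.

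(2) There is $t\in H$ with $\varepsilon(t)=1$ and $th=\varepsilon(h)t$ for all $h\in H$. Put $z:=\beta^{-1}(1\otimes t)$. For $a\in A$ we have
\[ \beta(za)=\sum a_{(0)}\otimes ta_{(1)}=a\otimes t=\beta(az), \]
so $za=az$. The multiplication map equals $(\id_A\otimes\varepsilon)\circ\beta$ and sends $z$ to $1$. Thus $a\mapsto az$ splits it.
\end{proof}

This result improves \cite[(4.1.2)]{Fa}. Taking for $H$ a group algebra, or the algebra of measures of a linearly reductive group scheme, we also recover \cite[(4.1.3), (4.1.4)]{Fa}.

\subsection{Equivalences of algebras}
Following \cite{Jo}, we call $A$ and $B$ \emph{$J$-equivalent} if there are bimodules ${}_AM_B$ and ${}_BN_A$ such that $B$ is a summand of $N\otimes_AM$ and $A$ is a summand of $M\otimes_BN$. Morita equivalences, stable equivalences of Morita type and separable equivalences are of this kind. Proposition \ref{CH5} yields:

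\begin{Corollary}\label{AP2}
Let $A$ and $B$ be $J$-equivalent tame algebras. There is $C\ge1$ such that $\sigma_B(D)\le C\sigma_A(CD)$ and $\sigma_A(D)\le C\sigma_B(CD)$ for all $D$. In particular, $\bar\gamma_A=\bar\gamma_B$. \hfill$\square$
\end{Corollary}

\subsection{Limits of estimates in a single dimension}\label{S:limits}
We finally show that recurrence cannot be dropped from the uniform estimates of Theorem \ref{RE2}. Given $a,b\ge1$, consider the algebra
\[ K(a,b):=\begin{pmatrix}\Mat_a(k)&\Mat_{a\times b}(k)^2\\0&\Mat_b(k)\end{pmatrix}. \]
It is Morita equivalent to the Kronecker algebra, and its simple modules have dimensions $a$ and $b$. By Kronecker's classification, $\mu_{K(a,b)}(d)$ equals $1$ if $a+b$ divides $d$, and $0$ otherwise.

\begin{Lemma}\label{LI1}
The algebra $A=K(2a,b)$ has a subalgebra $B\cong K(a,b)\times\Mat_a(k)$ such that $A\!:\!B$ is split and separable, and $A_B$ is generated by two elements.
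\end{Lemma}

\begin{proof}
Let $f$ and $f'$ be the diagonal idempotents belonging to the first and the second group of $a$ coordinates. Put $e:=1-f$ and $B:=eAe\oplus fAf$. The Peirce decomposition $A=B\oplus eAf\oplus fAe$ shows that $A\!:\!B$ is split.

Let $u\in A$ be the permutation matrix exchanging the two groups of coordinates. Then $eAf=f'Af=ufAf$ and $fAe=uf'Ae\subseteq ueAe$, so $A=B+uB$.

Since $f=uf'u$, we have $AeA=A$. Multiplication therefore maps the summand $Ae\otimes_{eAe}eA$ of $A\otimes_BA$ isomorphically onto $A$, and $A\!:\!B$ is separable.
\end{proof}

\begin{Theorem}\label{LI2}
Let $\gamma\ge2$ and $h\ge1$ be integers. For each of the following conditions there is a split and separable extension $A\!:\!B$ of tame algebras that satisfies it and for which $A_B$ is generated by two elements:
\begin{enumerate}
\item $\mu_A(d)\le d^{\gamma-1}$ for all $d$, and $\mu_B(3h)=h^\gamma$.
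\item $\mu_B(d)\le d^{\gamma-1}$ for all $d$, and $\mu_A(5h)=h^\gamma$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The properties listed in Lemma \ref{LI1} pass to finite direct products of extensions, and $\mu$ is additive on direct products.

(1) For each $0\le i<h$ take $h^{\gamma-1}$ copies of the extension of Lemma \ref{LI1} with $(a,b)=(h+i,2h-i)$, and let $A\!:\!B$ be the product of all these. As $a+b=3h$ for every factor, $\mu_B(3h)=h^\gamma$. On the other hand, $2a+b=4h+i$, so
\[ \mu_A(d)=h^{\gamma-1}\,|\{0\le i<h\ ;\ 4h+i\text{ divides }d\}|. \]
This vanishes for $d<h$. For $d\ge h$, the integer $d$ has at most $d/h$ divisors that are $\ge h$. Hence $\mu_A(d)\le h^{\gamma-2}d\le d^{\gamma-1}$.

(2) Use $(a,b)=(h+i,3h-2i)$ instead. Now $2a+b=5h$ for all $i$, while the numbers $a+b=4h-i$ are distinct and exceed $h$. The same computation applies.
\end{proof}

Together with Theorems \ref{SP1}, \ref{SE1} and \ref{RE2} and the examples of Sections 2 and 3, this completes the proof of the theorem in the Introduction.

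The algebras of Theorem \ref{LI2} are domestic and vary with $h$, so they do not violate the inequality $\gamma_B\le\gamma_A$. Their product does.

\begin{Remark}
Fix $\gamma\ge3$, and let $A\!:\!B$ be the product of the extensions of Theorem \ref{LI2}(1) for $h=1,2,4,8,\ldots$. These algebras are infinite-dimensional; we only consider modules on which almost all factors act as zero. The simple modules of the factor belonging to $h$ have dimension $\ge h$. Thus finitely many factors contribute to each dimension, and $\mu_A$ and $\mu_B$ are defined. The intervals $[4h,5h)$ are disjoint, whence
\[ \mu_A(d)\le\sum_{l\mid d}l^{\gamma-1}\le2d^{\gamma-1}, \qquad \mu_B(3h)\ge h^\gamma. \]
So $A$ has rate at most $\gamma$, while $B$ has rate at least $\gamma+1$. The extension is still split and separable, and $A_B$ is still generated by two elements.
\end{Remark}

A proof of $\gamma_B\le\gamma_A$ for all split extensions must therefore use some regularity of the growth function of a fixed finite-dimensional algebra. We record what a counterexample, or a proof, would entail.

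\begin{Proposition}\label{LI3}
The following statements hold:
\begin{enumerate}
\item If $A\!:\!B$ is split, $A$ is tame and $\gamma_B>\gamma_A$, then $\gamma_B\ge3$ and $\gamma_B=\bar\gamma_B+1$.
\item If $\gamma_B\le\gamma_A$ holds for all split extensions of tame algebras, then Morita equivalent tame algebras have the same rate of growth.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By Theorem \ref{SP1} we have $\nu_B\le r\nu_A$. Hence $\gamma_A\le1$ would imply $\gamma_B\le\gamma_A$. Thus $\gamma_A\ge2$ and $\gamma_B\ge3$. The second assertion follows from $\bar\gamma_B\le\bar\gamma_A\le\gamma_A<\gamma_B\le\bar\gamma_B+1$.

(2) Let $\Lambda$ and $\Lambda'$ be Morita equivalent tame algebras. For some $n$ there is an idempotent $e\ne1$ of $A:=\Mat_n(\Lambda')$ with $eAe\cong\Lambda$. Put $B:=eAe\oplus k(1-e)\cong\Lambda\times k$. The Peirce decomposition shows that $A\!:\!B$ is split. Since $\mu_B=\mu_\Lambda$ and $\gamma_A=\gamma_{\Lambda'}$, we obtain $\gamma_\Lambda\le\gamma_{\Lambda'}$. The reverse inequality follows by symmetry.
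\end{proof}

We know of no finite-dimensional algebra with $3\le\gamma_A<\infty$. If there is none, then $\gamma_B\le\gamma_A$ holds for all split extensions by Proposition \ref{LI3}(1).

\end{document}
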